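\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\TA}{\operatorname{TA}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Least total curvature of CMC-1 surfaces]
{The least total curvature of\\ mean curvature $1$ surfaces in $H^3$}
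\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complete constant mean curvature $1$ (CMC-1) surface in hyperbolic $3$-space, of genus $\gamma$ with $n$ ends, has total absolute curvature at least $2\pi(2\gamma-2+n)$. Rossman, Umehara and Yamada improved this bound to $2\pi(n-1)$ when $\gamma=0$ and $n$ is odd. They left open whether the two bounds are optimal in genus zero for $n\ge4$.

We prove that they are optimal for every $n\ge4$ and every genus. In particular, the improvement for odd $n\ge5$ does not persist in positive genus. All our surfaces have regular ends, at arbitrarily prescribed distinct points of the ideal boundary. In positive genus we can also prescribe the cone angles of the secondary Gauss map at the ends, provided the resulting total curvature is not a multiple of $4\pi$.
\end{abstract}
\maketitle

\section*{Introduction}

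Let $H^3$ be the hyperbolic $3$-space of curvature $-1$, and let $f\colon M\to H^3$ be a complete conformal CMC-1 immersion, with induced metric $ds^2$ and Gaussian curvature $K\le0$. If the total absolute curvature
\[
 \TA(f)=\int_M(-K)\,dA
\]
is finite, then $M$ is a closed Riemann surface of some genus $\gamma$ with $n$ points removed. The number $\TA(f)$ is the area of the spherical pseudometric $d\sigma^2=(-K)\,ds^2$. Unlike the total curvature of a minimal surface in $\R^3$, it need not be a multiple of $4\pi$. Two lower bounds are known:
\begin{enumerate}
\item The Cohn-Vossen inequality gives $\TA(f)\ge2\pi(2\gamma-2+n)$. Umehara and Yamada \cite{UY1} showed that equality never holds.
\item If $\gamma=0$ and $n$ is odd, then $\TA(f)\ge2\pi(n-1)$. This is due to Rossman, Umehara and Yamada \cite{RUY2}.
\end{enumerate}
We write $\tau(\gamma,n)$ for the infimum of $\TA(f)$ over all such immersions of genus $\gamma$ with $n$ ends.

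Since Bryant's representation formula \cite{B}, many CMC-1 surfaces have been found. Umehara and Yamada \cite{UY1,UY2}, and Rossman with them \cite{RUY1}, obtained examples by symmetry and by deforming minimal surfaces. Pacard and Pimentel \cite{PP} and Traizet \cite{T} joined horospheres by small necks, which gives total curvature close to $4\pi(\gamma+n-1)$, about twice the bound (1). Pirola \cite{P} constructed surfaces with prescribed monodromy. Alarc\'on, Castro-Infantes and Hidalgo \cite{ACH} realized every conformal type, without control of the total curvature.

Much less is known near the lower bounds. The horosphere, the catenoid cousins and the trinoids show that $\tau(0,1)=\tau(0,2)=0$ and $\tau(0,3)=4\pi$, and there is numerical evidence that $\tau(0,4)=4\pi$. Whether (2) is sharp for odd $n\ge5$, and whether (1) can be improved in genus zero for even $n\ge4$, was left open; see \cite{RUY2,RUY4}. We know of no later answer.

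In this paper we answer both questions and treat all genera. We prove that for $n\ge4$
\[
 \tau(\gamma,n)=
 \begin{cases}
  2\pi(n-1)&\text{if $\gamma=0$ and $n$ is odd},\\
  2\pi(2\gamma-2+n)&\text{otherwise}
 \end{cases}
\]
(Theorem~\ref{thm:least}). For $\gamma\ge1$ and $n\ge4$, every value above the bound that is not in $4\pi\Z$ is attained (Theorem~\ref{thm:angles}). We do not determine $\tau(\gamma,n)$ when $\gamma\ge1$ and $n\le3$.

We follow the plan by which Rossman, Umehara and Yamada \cite{RUY3} constructed surfaces with irregular ends. One prescribes $d\sigma^2$ and a Hopf differential, instead of the hyperbolic Gauss map, so that the secondary Gauss map has unitary monodromy from the start. The remaining monodromy is then cancelled by moving $d\sigma^2$ in a family. This suits our problem, because the total curvature does not depend on the size of the Hopf differential. In \cite{RUY3} the Hopf differential is small and the family comes from reflected spherical triangles. Here the Hopf differential is large, and the family comes from the degree formula of Chen and Lin \cite{CL}.

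Several other tools are borrowed. We describe monodromy by the cross ratios of Fock and Goncharov \cite{FG}. Their asymptotic behavior was found by Gaiotto, Moore and Neitzke \cite{GMN}; see Allegretti \cite{A} for a rigorous treatment. Our equation has extra poles at the umbilic points, so we prove the estimate we need. We also split one cone point into a cluster, as was done in other ways by Mondello and Panov \cite{MP} and by Mazzeo and Zhu \cite{MZ}.

Section~\ref{sec:prelim} contains the preliminaries. In Section~\ref{sec:strips} we build Hopf differentials from triangulations and state a method for constructing surfaces (Theorem~\ref{thm:gen}). It is applied in Section~\ref{sec:collide} and proved in Section~\ref{sec:proof}. The case $(\gamma,n)=(0,4)$ needs a separate argument, given in Section~\ref{sec:four}. The degree formula is recalled in the appendix.

\section{Preliminaries}\label{sec:prelim}

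The facts quoted in this section can be found in \cite{B,UY1,RUY3}.

\subsection*{Spherical pseudometrics}
Let $X$ be a closed Riemann surface. A \emph{spherical pseudometric} with divisor $\sum\beta_ix_i$ $(\beta_i>-1)$ is a conformal metric of curvature $1$ on $X\setminus\{x_i\}$ that is asymptotic to $c_i|z|^{2\beta_i}|dz|^2$, $c_i>0$, in a coordinate $z$ centered at $x_i$. Its area is $2\pi(\chi(X)+\sum\beta_i)$. It can be written as
\[
 d\sigma^2=\frac{4|dg|^2}{(1+|g|^2)^2},
\]
where the developing map $g$ has monodromy in $\SU(2)$. We write $a\star g$ for the M\"obius action of a matrix $a$. If $\beta_i=1$, then $g$ extends meromorphically over $x_i$ with a simple branch point. The Schwarzian derivative $\{g,z\}$ is single-valued and has at most a double pole at each $x_i$. If $d\sigma^2=e^{2u}|dz|^2$, then
\begin{equation}\label{eq:schw}
 \Delta u=-e^{2u},\qquad \{g,z\}=2(u_{zz}-u_z^2).
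\end{equation}

\subsection*{CMC-1 surfaces in $H^3$}
Let $X$ have genus $\gamma$. Let $Q$ be a meromorphic quadratic differential on $X$ whose poles $p_1,\dots,p_n$ are double and whose zeros $q_1,\dots,q_N$ are simple, so that $N=4\gamma-4+2n$.

\begin{definition}
A spherical pseudometric is \emph{adapted to $Q$, with angles $\alpha_1,\dots,\alpha_n>0$}, if its divisor is $\sum_j(\alpha_j-1)p_j+\sum_kq_k$.
\end{definition}

Given such a pseudometric, put $M=X\setminus\{p_1,\dots,p_n\}$. On the universal cover $\widetilde M$, the equation
\begin{equation}\label{eq:ode}
 F^{-1}dF=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\frac{Q}{dg}
\end{equation}
has a holomorphic, nowhere vanishing right-hand side. For a solution $F\colon\widetilde M\to\SL(2,\C)$, the map $f=FF^*$ is a conformal CMC-1 immersion into $H^3=\{aa^*\,;\,a\in\SL(2,\C)\}$. Its Hopf differential is $Q$, and
\begin{equation}\label{eq:metric}
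 (-K)\,ds^2=d\sigma^2,\qquad ds^2\cdot d\sigma^2=4|Q|^2 .
\end{equation}
The hyperbolic Gauss map $G=dF_{11}/dF_{21}$ is a nonconstant meromorphic function on $\widetilde M$, and
\begin{equation}\label{eq:SS}
 \bigl(\{g,z\}-\{G,z\}\bigr)\,dz^2=2Q .
\end{equation}
Replacing $F$ by $aF$ moves $f$ by an isometry and replaces $G$ by $a\star G$.

Let $T$ be a deck transformation, with $g\circ T=\rho(T)\star g$ and $\rho(T)\in\SU(2)$. Then $F\circ T$ and $F\rho(T)^{-1}$ solve the same equation. Hence, for some $\sigma(T)\in\SL(2,\C)$,
\begin{equation}\label{eq:mono}
 F\circ T=\sigma(T)\,F\,\rho(T)^{-1},\qquad G\circ T=\sigma(T)\star G .
\end{equation}

\begin{lemma}\label{lem:descend}
If $\sigma(T)=\pm\id$ for all $T$, then $f$ descends to a complete CMC-1 immersion of $M$. Its ends are regular, that is, $G$ is meromorphic on $X$, and
\begin{equation}\label{eq:TA}
 \TA(f)=2\pi\Bigl(2\gamma-2+n+\sum_j\alpha_j\Bigr).
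\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:mono}, $f\circ T=f$. By \eqref{eq:metric}, $ds^2$ is comparable to $|z|^{-2-2\alpha_j}|dz|^2$ near $p_j$, so it is complete. An end at which $Q$ has at most a double pole is regular \cite{B,UY1}. Finally, \eqref{eq:TA} is the area of $d\sigma^2$.
\end{proof}

We call $\alpha_j$ the angle of the end $p_j$.

\section{Strips glued along a triangulation}\label{sec:strips}

\subsection*{The flat surfaces}
By a \emph{triangulation} we mean a decomposition $\cT$ of a closed oriented surface into triangles, each of which has three distinct vertices. Two edges may have the same endpoints. If the genus is $\gamma$ and there are $n$ vertices, then there are $4\gamma-4+2n$ triangles. We denote the set of edges by $E$.

Join the center of every triangle to its vertices. This cuts the surface into quadrilaterals, one for each $e\in E$. Let $\C_+$ be the upper half-plane and let $Z=(Z_e)\in\C_+^E$. Replace the quadrilateral of $e$, preserving orientation, by the strip
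\[
 \{\zeta\in\C\,;\,0\le\Im\zeta\le\Im Z_e\}.
\]
The two ends of the strip correspond to the endpoints of $e$, and the points $0$ and $Z_e$ correspond to the centers of the two adjacent triangles. (The two ways of doing this differ by $\zeta\mapsto Z_e-\zeta$.) Glue the boundary rays isometrically.

The result is a flat surface, with a cone point $q_k$ of angle $3\pi$ for each triangle and a cylindrical end for each vertex. Filling in the ends by points $p_1,\dots,p_n$ gives a closed Riemann surface $X_Z$. The differential $Q_Z=d\zeta^2$ has double poles at the $p_j$ and simple zeros at the $q_k$. We call these the \emph{marked points}. This description of quadratic differentials is standard; see \cite{BS}.

Real-linear maps between corresponding strips define a quasiconformal map $X_Z\to X_{Z'}$ whose dilatation tends to $1$ as $Z'\to Z$. So the marked surface $X_Z$ varies continuously in Teichm\"uller space, and $Q_Z$ and its flat coordinates vary continuously with it.

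\subsection*{Essential families}
Let $B\subset\C_+^E$ be a closed ball.

\begin{definition}\label{def:ess}
A \emph{family} over $B$ consists of a compact metric space $\cS$, a continuous map $Z\colon\cS\to B$, and for each $s\in\cS$ a spherical pseudometric $d\sigma_s^2$ on $X_{Z(s)}$ adapted to $Q_{Z(s)}$. We require $d\sigma^2_s$ to depend continuously on $s$, locally uniformly away from the marked points.

The family is \emph{essential} if for every continuous map $\Psi$ from $\cS$ to the interior of $B$ there is $s\in\cS$ with $\Psi(s)=Z(s)$.
\end{definition}

For example, a family with $\cS=B$ and $Z=\id$ is essential, by Brouwer's fixed point theorem. All our surfaces come from the next theorem.

\begin{theorem}\label{thm:gen}
Let $\cT$ be a triangulation with $n$ vertices, and let $w_1,\dots,w_n$ be distinct points of $\C\cup\{\infty\}$. Suppose that{\rm:}
\begin{enumerate}
\item $Z^0\in\C_+^E$ has purely imaginary entries.
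\item $\cS$ is an essential family over a closed ball centered at $Z^0$.
\end{enumerate}
Then for every sufficiently large $t>0$ there exist $s\in\cS$ and a complete conformal CMC-1 immersion $f\colon X_{Z(s)}\setminus\{p_1,\dots,p_n\}\to H^3$ with these properties{\rm:}
\begin{enumerate}
\item[(i)] The Hopf differential of $f$ is $t^2Q_{Z(s)}$, and $(-K)\,ds^2=d\sigma_s^2$.
\item[(ii)] The ends are regular, and $G(p_j)=w_j$ for $j=1,\dots,n$.
\end{enumerate}
\end{theorem}

The proof is postponed to Section~\ref{sec:proof}.

\section{CMC-1 surfaces with small total curvature}\label{sec:collide}

We now state our two results on total curvature.

\begin{theorem}\label{thm:least}
Let $\gamma\ge0$ and $n\ge4$. Then $\tau(\gamma,n)=2\pi(n-1)$ if $\gamma=0$ and $n$ is odd, and $\tau(\gamma,n)=2\pi(2\gamma-2+n)$ otherwise. The infimum is unchanged if the ends are required to be regular, with prescribed distinct values $G(p_j)$.
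\end{theorem}

\begin{theorem}\label{thm:angles}
Let $\gamma\ge1$ and $n\ge3$. Let $\alpha_1,\dots,\alpha_n>0$ be such that $n+\sum\alpha_j$ is greater than $4$ and is not an even integer. Then for any distinct $w_1,\dots,w_n\in\C\cup\{\infty\}$ there is a complete CMC-1 surface of genus $\gamma$ with $n$ regular ends, with angles $\alpha_j$ and $G(p_j)=w_j$.
\end{theorem}

\subsection*{Colliding ends}
We obtain essential families by letting several marked points come close together, and applying the degree formula to the limit divisor.

\begin{proposition}\label{prop:collide}
Let $\gamma\ge0$, $m\ge1$ and $l\ge0$ be integers, let $n=m+l+2$, and let $\alpha_1,\dots,\alpha_n>0$. Put
\[
 \theta_j=\alpha_j\ \ (j<m),\qquad
 \theta_m=\alpha_m+\dots+\alpha_n+l-1,\qquad
 A=\gamma+\frac12\Bigl(m+1+\sum_{j=1}^m\theta_j\Bigr).
\]
Assume that{\rm:}
\begin{enumerate}
\item $\theta_m>0$.
\item $A\ne k+\sum_{j\in I}\theta_j$ for all integers $k\ge0$ and all $I\subset\{1,\dots,m\}$.
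\item The sum $d$ of the coefficients of the powers $x^\lambda$ with $\lambda<A$ in
\begin{equation}\label{eq:gen}
 (1+x)^{4\gamma+2m-1}(1-x)^{2-2\gamma-m}\prod_{j=1}^m(1-x^{\theta_j})
\end{equation}
is not zero.
\end{enumerate}
Then for any distinct $w_1,\dots,w_n$ there is a complete CMC-1 surface of genus $\gamma$ with $n$ regular ends, with angles $\alpha_j$, $G(p_j)=w_j$ and $\TA(f)=4\pi A$.
\end{proposition}

\begin{proof}[Step 1{\rm:}]
We choose the triangulation. The sphere has a triangulation by two triangles, with vertices $0,1,\infty$. It lifts to a triangulation of the curve $y^{2\gamma+1}=z(z-1)$, which has genus $\gamma$, again with three vertices. A vertex can be added by dividing a triangle into three.

Take in this way a triangulation with $m+2$ vertices, choose one closed triangle $D$, and add $l$ more vertices inside $D$. Number the vertices so that those in $D$ are $m,\dots,n$. Then $D$ contains $2l+1$ triangles, and $4\gamma+2m-1$ triangles lie outside it. For $L\ge1$ put
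\[
 Z_e^L=iL\quad(e\subset D),\qquad Z_e^L=i\quad(e\not\subset D),
\]
and write $X_L=X_{Z^L}$. The segments from $0$ to $Z_e^L$ form the dual graph of the triangulation. They cut $X_L$ into half-cylinders, one for each vertex.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 2{\rm:}]
We describe a limit surface. Glue the strips of the edges $e\not\subset D$ as before, using the half-plane $\Im\zeta\ge0$ in place of the strip of each of the three sides of $D$. In this surface, the half-cylinder of each corner of $D$ has become a half-plane. The boundary of that half-plane consists of a finite segment, coming from the edges outside $D$, and two rays.

The three half-planes form one end. It is bi-Lipschitz to the end of a flat cone, so it is conformally a punctured disk. Filling in all ends gives a closed surface $X_*$ of genus $\gamma$. It carries the points $p_1,\dots,p_{m-1}$, the $4\gamma+2m-1$ points $q_k$ outside $D$, and one new point $p_*$.

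In each of the three half-planes, take the rectangle of height $L/4$ whose base is the finite segment extended by $L/4$ on both sides. Let $P_L\subset X_*$ be the union of these rectangles and the half-cylinders of $p_1,\dots,p_{m-1}$. The disks $X_*\setminus P_L$ shrink to $p_*$ as $L\to\infty$. Moreover, $P_L$ embeds isometrically in $X_L$, and $U_L=X_L\setminus P_L$ is an open disk. This disk contains $p_m,\dots,p_n$ and the $2l+1$ remaining points $q_k$. We call these points the \emph{cluster}.

In the half-cylinder of each corner of $D$, the base of the rectangle has length $L/2+O(1)$. Compress the part of the half-cylinder over this base linearly to width $L/2$, and then scale all of $U_L$ by $1/L$. This maps $U_L$ with its marked points onto a marked disk $U$ that is independent of $L$. The map is $2$-quasiconformal for large $L$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 3{\rm:}]
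We compare $X_L$ with $X_*$. Let $\{|z|<2\}$ be a coordinate disk centered at $p_*$ that contains no other marked point of $X_*$. Choose $\delta_L\to0$ with $X_*\setminus P_L\subset\{|z|<\delta_L\}$.

In the Riemann sphere of the variable $z$, replace $X_*\setminus P_L$ by $U_L$. This gives another sphere, which we uniformize by a map $\psi_L$ with $\psi_L=z+O(1/z)$ at $\infty$. The map $\psi_L$ is univalent on $|z|>\delta_L$. By the area theorem, $\psi_L\to z$ locally uniformly on $z\ne0$, and $|\psi_L|\le2\delta_L$ on $U_L$.

Interpolating between $\psi_L$ and $z$ on $\frac12\le|z|\le1$ gives, for large $L$, a diffeomorphism $X_L\to X_*$. We use it to regard $X_L$ as $X_*$ with a new complex structure. This structure agrees with the old one outside $\frac13\le|z|\le1$, and converges to it smoothly.

The cluster now consists of points $x_i^L$ tending to $z=0$. They are the images of fixed points of $U$ under $2$-quasiconformal embeddings $U\to\C$. Such embeddings, normalized at two points, form a compact family \cite[Ch.~II, \S5]{LV}. Therefore all mutual distances $|x_i^L-x_j^L|$ are comparable to the diameter $d_L$ of the cluster, uniformly in $L$.
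\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 4{\rm:}]
Give $X_L$ the divisor $\sum(\alpha_j-1)p_j+\sum q_k$. The orders $\beta_i$ of the points of the cluster add up to
\[
 \beta_*=\sum_{j=m}^n(\alpha_j-1)+2l+1=\theta_m-1>-1 .
\]
Give $X_*$ the same divisor with the cluster replaced by $\beta_*p_*$. For both divisors, the number $A$ in \eqref{eq:A} is the $A$ of the proposition.

Choose conformal metrics $\nu_L$ on $X_L$ of area $1$, converging smoothly to a conformal metric $\nu_*$ on $X_*$. Let $h_L$ and $h_*$ be the weights defined by \eqref{eq:h}. Fix $p>1$ such that $p\beta>-1$ for every order $\beta$ in either divisor. We claim that $h_L\to h_*$ in $L^p$.

Subtract the logarithmic singularities from $\log h_L$ by means of fixed cut-off functions. What remains solves a Poisson equation with smoothly converging data, so it converges uniformly. This proves the claim away from $p_*$. It also shows that near $p_*$ the weight $h_L$ is uniformly comparable to $\prod_i|z-x_i^L|^{2\beta_i}$.

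By Step 3 and scaling, the integral of $h_L^p$ over $|z-x_1^L|<2d_L$ is $O(d_L^{\,2+2p\beta_*})$. Outside that disk, $h_L\le C|z-x_1^L|^{2\beta_*}$. Hence
\[
 \limsup_{L\to\infty}\int_{|z|<r}h_L^p\le C\,r^{2+2p\beta_*}
\]
for small $r>0$. The right-hand side tends to $0$ with $r$, and the claim follows.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 5{\rm:}]
For the divisor on $X_*$, the series \eqref{eq:CL} equals \eqref{eq:gen}. By assumption (2) and Theorem~\ref{thm:CL}, the map $\id-\cK_{\nu_*,h_*}$ has degree $d\ne0$ on a large ball $\cU$. By Step 4, the same holds for $\id-\cK_{\nu_L,h_L}$ on the same ball when $L$ is large. Fix such an $L$, and put $Z^0=Z^L$.

For $Z$ in a small closed ball $B$ centered at $Z^0$, realize $X_Z$ on a fixed smooth surface by metrics $\nu_Z$ of area $1$ that depend continuously on $Z$, with $\nu_{Z^0}=\nu_L$. We may keep the marked points fixed, together with the conformal structure near them. The weights $h_Z$ then vary continuously in $L^p$. After shrinking $B$, no $\cK_{\nu_Z,h_Z}$ has a fixed point on $\partial\cU$.

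By Lemma~\ref{lem:ess}, the fixed points in $\cU$ form an essential family over $B$, with angles $\alpha_j$. Theorem~\ref{thm:gen} gives the surface, and \eqref{eq:TA} gives $\TA(f)=4\pi A$.
\end{proof}

In the two applications below we write
\[
 (1+x)^{4\gamma+2m-1}(1-x)^{2-2\gamma-m}=\sum_{k\ge0}c_kx^k .
\]
If $2\gamma+m\ge3$, then every $c_k$ is positive.

\subsection*{Surfaces of positive genus}
\begin{proof}[Proof of Theorem~\ref{thm:angles}]
Take $m=1$ and $l=n-3$ in Proposition~\ref{prop:collide}. Then $\theta:=\theta_1=n+\sum\alpha_j-4$ is positive and is not an even integer, and $A=\gamma+1+\theta/2$. Neither $A$ nor $A-\theta$ is an integer, so (2) holds. Moreover,
\[
 d=\sum_{k<A}c_k-\sum_{k<A-\theta}c_k\ \ge\ c_{\gamma+1}>0 .\qedhere
\]
\end{proof}

When $n\ge4$, the angles in Theorem~\ref{thm:angles} may be arbitrarily small. By \eqref{eq:TA} and the Cohn-Vossen inequality, this proves Theorem~\ref{thm:least} for $\gamma\ge1$.

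\subsection*{Surfaces of genus zero}
Let $\gamma=0$ and $n\ge5$. Choose $l\in\{0,1\}$ so that $m=n-2-l$ is odd. Then $m\ge3$. For $0<\varepsilon<1/m$ put
\[
 \alpha_j=\varepsilon\quad(j<m),\qquad
 \alpha_j=\frac{1-l+\varepsilon}{l+3}\quad(j\ge m).
\]
All $\theta_j$ equal $\varepsilon$, and $A=k_0+m\varepsilon/2$ with $k_0=(m+1)/2$. Assumption (2) holds because $m$ is odd.

In the sum $d$, the terms involving $c_k$ with $k<k_0$ cancel, since $\sum_{j=0}^m(-1)^j\binom mj=0$. Thus
\[
 d=c_{k_0}\sum_{j<m/2}(-1)^j\binom mj
  =(-1)^{(m-1)/2}\,c_{k_0}\binom{m-1}{(m-1)/2}\ne0 .
\]
Proposition~\ref{prop:collide} gives surfaces with
\[
 \TA(f)=2\pi(m+1+m\varepsilon)=2\pi(n-1-l)+2\pi m\varepsilon .
\]
Here $l=0$ for odd $n$ and $l=1$ for even $n$. Letting $\varepsilon\to0$ and using the two lower bounds from the introduction, we obtain Theorem~\ref{thm:least} for $\gamma=0$ and $n\ge5$. The remaining case is Proposition~\ref{prop:four}.

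\begin{remark}
For $n=3$ and $\gamma\ge1$, Theorem~\ref{thm:angles} gives only
\[
 2\pi(2\gamma+1)\le\tau(\gamma,3)\le2\pi(2\gamma+2).
\]
For $n\le2$ there is no triangulation in our sense. Also, \eqref{eq:SS} shows that the local degree of $G$ at each end grows with $t$. So our ends have high multiplicity, and we make no claim about embedded surfaces.
\end{remark}

\section{Proof of the construction theorem}\label{sec:proof}

We prove Theorem~\ref{thm:gen}. For $s\in\cS$ and $t>0$, solve \eqref{eq:ode} with the developing map $g$ of $d\sigma_s^2$ and the Hopf differential $t^2Q_Z$, where $Z=Z(s)$. All constants, including those implied by $O(\,\cdot\,)$, are independent of $s$ and of large $t$.

\begin{proof}[Step 1{\rm:}]
Let $\zeta$ be a flat coordinate and put $R=-\frac12\{g,\zeta\}$. By \eqref{eq:SS}, the solutions of
\begin{equation}\label{eq:scalar}
 y''=(t^2+R)\,y\qquad('=d/d\zeta)
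\end{equation}
are the linear combinations of $G/\sqrt{G'}$ and $1/\sqrt{G'}$.

Flat coordinates differ by $\zeta\mapsto\pm\zeta+\text{const}$, so $R$ is a single-valued function on $X_Z$. Near $p_j$, in a local coordinate $z$,
\[
 R=-\tfrac12\bigl(\{g,z\}-\{\zeta,z\}\bigr)\,dz^2/Q_Z .
\]
Both Schwarzian derivatives have at most double poles, and $Q_Z$ has a double pole. Hence $R$ is holomorphic away from the $q_k$. By \eqref{eq:schw} and interior elliptic estimates, $R$ depends continuously on $s$ away from the marked points.

Fix $\delta>0$ with $2\delta<\Im Z_e(s)$ for all $e$ and $s$. By the compactness of $\cS$ and the maximum principle, there is a constant $C$ such that $|R|\le C$ at all points whose flat distance from the $q_k$ is at least $\delta$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 2{\rm:}]
Lift the triangulation to $\widetilde M$, and let $v$ be a lifted vertex. The open strips ending at $v$, together with the open rays between them, form a simply connected domain $D_v$. It has a flat coordinate $\zeta_v$ in which $v$ lies at $\Re\zeta_v=+\infty$. In this coordinate $D_v$ is the plane with horizontal slits, which run to the left from the zeros of $Q_Z$.

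Let $\Omega_v$ be the set of points at distance greater than $\delta$ from the slits. It is connected and is stable under translations to the right. It contains the central line of each strip, and $|R|\le C$ on it.

For $t^2>C$, the right-hand side of
\[
 \phi(\zeta)=-\int_0^\infty e^{-2t\xi}\,(R-\phi^2)(\zeta+\xi)\,d\xi
\]
is a contraction on the set of holomorphic functions on $\Omega_v$ with $|\phi|\le C/t$. Its fixed point $\phi_v$ satisfies $\phi_v'=2t\phi_v+R-\phi_v^2$. So $-t+\phi_v$ is the logarithmic derivative of a solution of \eqref{eq:scalar} on $D_v$. This solution is a multiple of $(G-w_v)/\sqrt{G'}$ for a unique $w_v\in\C\cup\{\infty\}$, with the usual meaning if $w_v=\infty$.

Since $\phi_v$ is unique, \eqref{eq:mono} gives
\begin{equation}\label{eq:equiv}
 w_{Tv}=\sigma(T)\star w_v
\end{equation}
for every deck transformation $T$. In the next step we apply a M\"obius transformation to $G$, so that all $w_v$ are finite. The function
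\[
 Y_v=\frac{(G-w_v)^2}{dG/d\zeta_v}
\]
has neither zeros nor poles in $\Omega_v$, and
\begin{equation}\label{eq:Y}
 d\log Y_v=2(-t+\phi_v)\,d\zeta_v,\qquad|\phi_v|\le C/t .
\end{equation}
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 3{\rm:}]
Consider a lifted edge with endpoints $a$ and $b$. On its strip $d\zeta_b=-d\zeta_a$. So along the central line, \eqref{eq:Y} gives
\begin{equation}\label{eq:ratio}
 \frac{d}{d\zeta_a}\log\frac{G-w_a}{G-w_b}=-2t+\phi_a+\phi_b .
\end{equation}
For large $t$ it follows that $w_a\ne w_b$, and that $G\to w_a$ as one approaches $a$ along this line. Squaring \eqref{eq:ratio} gives
\begin{equation}\label{eq:wr}
 (w_a-w_b)^2=-4t^2\,Y_a(o_{ab})\,Y_b(o_{ab})\,\bigl(1+O(t^{-2})\bigr),
\end{equation}
where $o_{ab}$ is the midpoint of the segment joining the two zeros on the boundary of the strip.

Now let $e\in E$. Let $a,b,c,d$ be the vertices, in counterclockwise order, of the lifted quadrilateral whose diagonal $ac$ is a lift of $e$. Put
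\[
 \cro_e=\frac{(w_a-w_b)(w_c-w_d)}{(w_b-w_c)(w_d-w_a)} .
\]
By \eqref{eq:equiv}, this does not depend on the lift. By \eqref{eq:wr},
\begin{equation}\label{eq:cr2}
 \cro_e^2=\frac{Y_a(o_{ab})}{Y_a(o_{da})}\,
 \frac{Y_b(o_{ab})}{Y_b(o_{bc})}\,
 \frac{Y_c(o_{cd})}{Y_c(o_{bc})}\,
 \frac{Y_d(o_{cd})}{Y_d(o_{da})}\,\bigl(1+O(t^{-2})\bigr).
\end{equation}
Each pair of midpoints here is joined by a path of bounded length in the corresponding $\Omega_v$. By \eqref{eq:Y}, each quotient $Y_v(o)/Y_v(o')$ therefore equals $\exp\bigl(-2t(\zeta_v(o)-\zeta_v(o'))+O(1/t)\bigr)$. Since $\Im\zeta_v$ increases clockwise around $v$,
\begin{align*}
 \zeta_a(o_{ab})-\zeta_a(o_{da})&=Z_e+\tfrac12(Z_{ab}+Z_{da}),\\
 \zeta_b(o_{ab})-\zeta_b(o_{bc})&=-\tfrac12(Z_{ab}+Z_{bc}),\\
 \zeta_c(o_{cd})-\zeta_c(o_{bc})&=Z_e+\tfrac12(Z_{cd}+Z_{bc}),\\
 \zeta_d(o_{cd})-\zeta_d(o_{da})&=-\tfrac12(Z_{cd}+Z_{da}).
\end{align*}
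The sum of these is $2Z_e$. Taking the square root in \eqref{eq:cr2}, we get
\begin{equation}\label{eq:cr}
 \cro_e=\varsigma_e(s)\exp\bigl(-2tZ_e(s)+\eta_e(s)\bigr),
 \qquad\varsigma_e(s)=\pm1,\quad\eta_e(s)=O(1/t).
\end{equation}

Fix a large $t$. The values $\phi_v(o)$ depend continuously on $s$, by dominated convergence in the iteration of Step 2. They are initial data for \eqref{eq:scalar}, so $\cro_e$ is continuous in $s$. Hence $\eta_e$ is continuous and $\varsigma_e$ is locally constant on $\cS$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 4{\rm:}]
For a lifted vertex $v$ over $p_j$, put $w_v^0=w_j$. Let $\cro_e^0$ be the cross ratios of the points $w_v^0$. They are finite and nonzero, because the endpoints of every edge of $\cT$ are distinct.

The solutions $\kappa$ of $\pm e^{-2\kappa}=\cro_e^0$, for a given sign, form a coset of $\pi i\Z$. Since $Z_e^0$ is purely imaginary, we can choose solutions $\kappa_e(\pm1)$ with $\kappa_e(\pm1)=tZ_e^0+O(1)$. Define
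\[
 \Psi_e(s)=\frac1t\Bigl(\kappa_e\bigl(\varsigma_e(s)\bigr)+\frac12\eta_e(s)\Bigr).
\]
The map $\Psi=(\Psi_e)$ is continuous, and $\Psi=Z^0+O(1/t)$. For large $t$ it takes values in the interior of the ball. The family is essential, so $\Psi(s)=Z(s)$ for some $s$. For this $s$, \eqref{eq:cr} gives $\cro_e=\cro_e^0$ for all $e\in E$.

Replace $F$ by $aF$, with $a\in\SL(2,\C)$ chosen so that $w_v=w_v^0$ at the three vertices of one lifted triangle. Three vertices of a quadrilateral and its cross ratio determine the fourth. Passing from triangle to triangle, we find $w_v=w_v^0$ for all $v$.

Since $w^0_{Tv}=w^0_v$, \eqref{eq:equiv} shows that each $\sigma(T)$ fixes three distinct points. So $\sigma(T)=\pm\id$, and Lemma~\ref{lem:descend} applies. Finally, $G$ is meromorphic at $p_j$ and tends to $w_j$ along a central line, so $G(p_j)=w_j$.
\end{proof}

\section{An example with four ends}\label{sec:four}

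For $(\gamma,n)=(0,4)$ and small angles, the number $d$ in Proposition~\ref{prop:collide} vanishes. We construct an essential family directly, from a Fuchsian system with small residues. A similar use of the implicit function theorem appears in \cite{T}.

\begin{proposition}\label{prop:four}
For any distinct $w_1,\dots,w_4$ there are complete CMC-1 surfaces of genus zero with four regular ends, with $G(p_j)=w_j$ and with $\TA(f)$ arbitrarily close to $4\pi$.
\end{proposition}

\begin{proof}
Let $\cT$ be the tetrahedron, and put $Z_e^0=i$ for all $e$. The tetrahedral group acts conformally on $X_{Z^0}$, and the $p_j$ and the $q_k$ are its two orbits of length four. So in a suitable coordinate on $X_{Z^0}=\C\cup\{\infty\}$,
\[
 r(z):=\frac{\prod_k(z-q_k)}{\prod_j(z-p_j)}
 =\frac{z^4+2\sqrt3\,iz^2+1}{z^4-2\sqrt3\,iz^2+1}.
\]
This function has a nondegenerate critical point at $z=0$. Below, the points $p_j$ and $q_k$ vary near these positions.

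Consider the system
\[
 dY=\delta\,Y\,C(z)\,dz,\qquad C(z)=\sum_{j=1}^4\frac{C_j}{z-p_j},
\]
with traceless $2\times2$ matrices $C_j$ whose sum is zero, and with $Y=\id$ at a base point. It is regular at $\infty$. Its monodromy group is generated by matrices $M_j=\id+2\pi i\delta\,C_j+O(\delta^2)$, $j=1,2,3$. Thus $(2\pi i\delta)^{-1}\log M_j$ is analytic, and equals $C_j$ at $\delta=0$.

Let $a_1,\dots,a_4\in\C$ have sum zero. By the implicit function theorem, for small real $\delta$ we can choose $C_1,C_2,C_3$, depending smoothly on $\delta$, the $p_j$ and the $a_j$, so that
\[
 M_j=\exp\left(2\pi i\delta\begin{pmatrix}0&a_j\\ \bar a_j&0\end{pmatrix}\right)\in\SU(2)
 \qquad(j=1,2,3).
\]
At $\delta=0$ we have $C_j=\left(\begin{smallmatrix}0&a_j\\ \bar a_j&0\end{smallmatrix}\right)$ for all four $j$.

For $x\in\C$ and $\delta>0$, put $v={}^t(\delta,\,z-x)$, and let $g$ be the ratio of the two components of $Yv$. Then $g$ has monodromy in $\SU(2)$, and
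\begin{equation}\label{eq:four}
 d\sigma^2=\frac{4|dg|^2}{(1+|g|^2)^2}=\frac{4\delta^2|W|^2}{|Yv|^4}\,|dz|^2,
\end{equation}
where
\begin{align*}
 W&=\delta^{-1}\det\bigl(v,\ v'+\delta\,C(z)v\bigr)\\
  &=1-(z-x)^2C_{12}(z)-2\delta(z-x)C_{11}(z)+\delta^2C_{21}(z).
\end{align*}
The rational function $W$ is finite at $\infty$ and has at most simple poles at the $p_j$. At $\delta=0$ it becomes $W_0=1-(z-x)^2\sum_ja_j/(z-p_j)$.

Let $x$ be the critical point of $r$ near $0$, and define the $a_j$ by
\[
 \sum_j\frac{a_j}{z-p_j}=\frac{1-r(z)/r(x)}{(z-x)^2}.
\]
Then $\sum a_j=0$, every $a_j$ is nonzero, and $W_0=r/r(x)$. These $x$ and $a_j$ depend holomorphically on the $q_k$. So the holomorphic map that sends $(x,a_1,a_2,a_3)$ to the four zeros of $W_0$ has a local right inverse, and its differential is invertible. By the implicit function theorem, for small $\delta$ we can choose $x$ and the $a_j$, continuously in $\delta$, the $p_j$ and the $q_k$, so that the zeros of $W$ are exactly $q_1,\dots,q_4$.

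Then $W$ has a simple pole at each $p_j$, and $W(\infty)\ne0$. So \eqref{eq:four} is regular at $\infty$ and has order $1$ at each $q_k$. The eigenvalues $\pm\lambda_j$ of $C_j$ are close to $\pm|a_j|$. They are real, because the monodromy is unitary. The residue of $W$ at $p_j$ is $\det(v,C_jv)\ne0$, so $v(p_j)$ is not an eigenvector of $C_j$. Hence $|Yv|$ is asymptotic to a positive multiple of $|z-p_j|^{-\delta\lambda_j}$, and \eqref{eq:four} has order $2\delta\lambda_j-1$ at $p_j$.

Take a small ball $B$ centered at $Z^0$, and coordinates on the spheres $X_Z$ that depend continuously on $Z\in B$. For each small $\delta>0$ we have found a family with $\cS=B$ and angles $\alpha_j=2\delta\lambda_j=O(\delta)$. It is essential. Theorem~\ref{thm:gen} and \eqref{eq:TA} give surfaces with $\TA(f)=4\pi+O(\delta)$.
\end{proof}

Together with the Cohn-Vossen inequality, this completes the proof of Theorem~\ref{thm:least}.

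\appendix
\section{}\label{app}

Let $X$ be a closed Riemann surface with a smooth conformal metric $\nu$ of area $1$ and curvature $K_\nu$. For a divisor $\sum_{i=1}^b\beta_ix_i$, with distinct $x_i$ and $\beta_i>-1$, put
\begin{equation}\label{eq:A}
 A=\frac12\Bigl(\chi(X)+\sum_i\beta_i\Bigr),
\end{equation}
and suppose $A>0$. Define a weight $h$ by
\begin{equation}\label{eq:h}
 \Delta_\nu\log h=2K_\nu-8\pi A+4\pi\sum_i\beta_i\delta_{x_i},\qquad\int_X\log h=0 .
\end{equation}
Near $x_i$, $h$ is $|z|^{2\beta_i}$ times a smooth positive function. So $h\in L^p$ for some $p>1$. On the Banach space $C^0(X)/\R$ define
\[
 \cK_{\nu,h}(u)=-8\pi A\,\Delta_\nu^{-1}\Bigl(\frac{he^u}{\int_Xhe^u}-1\Bigr).
\]
If $u$ is a fixed point, then $4\pi A\,(he^u/\int_Xhe^u)\,\nu$ is a spherical pseudometric with the given divisor.

By $L^p$ elliptic estimates, $\cK_{\nu,h}$ maps bounded sets to bounded subsets of $W^{2,p}/\R$. It is therefore compact, and the Leray--Schauder degree of $\id-\cK_{\nu,h}$ is the same whether it is computed in $C^0/\R$ or in $H^1/\R$. Moreover, $\cK_{\nu,h}$ depends continuously on $\nu\in C^\infty$ and $h\in L^p$, uniformly on bounded sets. So the degree on a fixed ball with no fixed point on its boundary is unchanged by small perturbations of $(\nu,h)$.

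\begin{theorem}[Chen and Lin \cite{CL}; see also {\cite[\S5]{E}}]\label{thm:CL}
Suppose that $A\ne k+\sum_{i\in I}(1+\beta_i)$ for all integers $k\ge0$ and all $I\subset\{1,\dots,b\}$. Then the fixed points of $\cK_{\nu,h}$ form a bounded set. On any sufficiently large ball, the degree of $\id-\cK_{\nu,h}$ is the sum of the coefficients of the powers $x^\lambda$ with $\lambda<A$ in
\begin{equation}\label{eq:CL}
 (1-x)^{\chi(X)-b}\prod_{i=1}^b\bigl(1-x^{1+\beta_i}\bigr).
\end{equation}
\end{theorem}

The following consequence of homotopy invariance was used in Section~\ref{sec:collide}.

\begin{lemma}\label{lem:ess}
Let $B\subset\C^E$ be a closed ball with center $Z^0$, and let $\cU$ be an open ball in a Banach space. Let $(Z,u)\mapsto\cK_Z(u)$ be a continuous compact map on $B\times\overline\cU$, such that no $\cK_Z$ has a fixed point on $\partial\cU$. Suppose that $\id-\cK_{Z^0}$ has nonzero degree on $\cU$. Then
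\[
 \cS=\{(Z,u)\in B\times\cU\,;\,\cK_Z(u)=u\}
\]
is compact. For every continuous map $\Psi$ from $\cS$ to the interior of $B$, there is $(Z,u)\in\cS$ with $\Psi(Z,u)=Z$.
\end{lemma}
\begin{proof}
The set $\cS$ is compact because the map is compact and has no fixed points on $\partial\cU$. So $\Psi$ takes values in a smaller concentric closed ball. By the Tietze theorem, it extends to a continuous map from $B\times\overline\cU$ into that ball. For $0\le\lambda\le1$, neither of the maps
\begin{align*}
 (Z,u)&\longmapsto\bigl(Z^0+\lambda(\Psi(Z,u)-Z^0),\ \cK_Z(u)\bigr),\\
 (Z,u)&\longmapsto\bigl(Z^0,\ \cK_{Z^0+\lambda(Z-Z^0)}(u)\bigr)
\end{align*}
has a fixed point on the boundary of $B\times\cU$. Hence the fixed point index of $(\Psi,\cK)$ equals that of $(Z,u)\mapsto(Z^0,\cK_{Z^0}(u))$, which is not zero. A fixed point of $(\Psi,\cK)$ is the required element of $\cS$.
\end{proof}

\end{document}
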